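# Feller evolution families with form-bounded drifts beyond the form-bound 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kinzebulatov constructed a Feller evolution family for $\partial_t-\Delta+b(t,x)\cdot\nabla$ on $\mathbb R^d$, $d\ge3$, when $b$ has form-bound $\beta<d^{-2}$. Later work reached $\beta<4$, for time-independent Feller semigroups and for weak solutions of the associated SDE. We construct a strong Feller evolution family, and weak solutions, for all time-dependent drifts with $\beta<4d^2/(d-1)^2$. For a class containing all time-independent form-bounded drifts we find the exact thresholds. For weak solvability the threshold is $4(d-1)^2/(d-2)^2$. For the construction of a Feller family by approximation it is $4(d-2)^2/(d-3)^2$ if $d\ge4$, and $36$ if $d=3$.

## 1. Introduction and results

Let $d\ge3$. We study the equation
$$(\partial_t-\Delta+b\cdot\nabla)u=0\tag{1}$$
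and the SDE
$$X_t=x-\int_s^t b(\theta,X_\theta)\,d\theta+\sqrt2\,(W_t-W_s).\tag{2}$$
A *weak solution* of (1) is a locally bounded distributional solution with $\nabla u\in L^2_{\rm loc}$. A weak solution of (2) is required, as usual, to satisfy $\int_s^t|b(\theta,X_\theta)|\,d\theta<\infty$ a.s.

A Borel vector field $b$ on $\mathbb R\times\mathbb R^d$ belongs to $\mathbf F_\beta$ if there is $0\le g\in L^1_{\rm loc}(\mathbb R)$ such that, for a.e. $t$,
$$\|b(t,\cdot)\varphi\|_2^2\le\beta\|\nabla\varphi\|_2^2+g(t)\|\varphi\|_2^2,\qquad \varphi\in H^1(\mathbb R^d).\tag{3}$$
Fields given for $t\ge0$ are extended by zero. This is the class $\mathbf F_{\beta,\mathcal P}$ of [5], as one sees by testing the time-integrated condition used there with product functions.

We write $b\in\mathbf D_\beta$ if there are $V\ge0$, $c_V\ge0$ and $0\le k\in L^1_{\rm loc}(\mathbb R)$ with
$$|b(t,x)|^2\le V(x)+k(t),\qquad \int V\varphi^2\le\beta\|\nabla\varphi\|_2^2+c_V\|\varphi\|_2^2\quad(\varphi\in H^1).$$
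Then (3) holds with $g=c_V+k$, and we always use this $g$. The class $\mathbf D_\beta$ contains every time-independent field in $\mathbf F_\beta$.

Let $C_\infty$ be the space of continuous functions on $\mathbb R^d$ vanishing at infinity. As in [5], we seek operators $U(t,s)$, $s\le t$, on $C_\infty$ such that:

- **(E1)** $U(s,s)=\mathrm{Id}$ and $U(t,s)=U(t,\theta)U(\theta,s)$ for $s\le\theta\le t$;
- **(E2)** $(t,s)\mapsto U(t,s)$ is strongly continuous;
- **(E3)** each $U(t,s)$ is a positivity-preserving contraction;
- **(E4)** $U(\cdot,s)f$ is a weak solution of (1) for each $f\in C_\infty$.

### Previous results

- The main theorem of Kinzebulatov [5], extending Kovalenko–Semenov [12], gives (E1)–(E4) for $b\in\mathbf F_\beta$ with $\beta<d^{-2}$. The corresponding process solves (2) by [8]. The later time-dependent Feller results [3, 6] also require a small constant.
- Kinzebulatov–Semënov [9] proved weak existence for (2) when $b\in\mathbf F_\beta$ and $\beta<4$.
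- For time-independent $b$ and $\beta<4$, they constructed a Feller semigroup that does not depend on the approximation of $b$ [10]. Kinzebulatov–Vafadar [11] allow an additional divergence-free distributional drift, again with $\beta<4$.
- At $\beta=4$ there is a semigroup in an Orlicz space, on the torus [7] or under conditions at infinity [10].
- The counterexample discussed in [9–11] is the Hardy drift $\sqrt\beta\,\frac{d-2}{2}x|x|^{-2}$, which traps the process at the origin when $\beta\ge4d^2/(d-2)^2$.

To our knowledge, neither the Feller property nor weak existence was known for these classes at any $\beta\ge4$.

### New results

Put
$$\beta_1=4\Big(\frac d{d-1}\Big)^2,\qquad \beta_2=4\Big(\frac{d-1}{d-2}\Big)^2,\qquad \beta_3=\begin{cases}36,&d=3,\\[1mm] 4\big(\frac{d-2}{d-3}\big)^2,&d\ge4.\end{cases}$$
Then $4<\beta_1<\beta_2<\beta_3$. For $d=3$ these numbers are $9$, $16$ and $36$.

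An *admissible approximation* of $b\in\mathbf F_\beta$ (or $\mathbf D_\beta$) is a sequence $b_n\in C_b^\infty(\mathbb R^{1+d})$ in the same class, with $b_n\to b$ in $L^2_{\rm loc}$, whose functions $g_n$ satisfy
$$\lim_{h\downarrow0}\ \sup_n\ \sup_{|s|\le T}\int_s^{s+h}g_n=0\qquad\text{for every }T.$$
Mollifications of $\mathbf 1_{\{|t|\le n\}}b$ are admissible, by Jensen's inequality and translation invariance. Let $U_n$ be the classical evolution family of $b_n$.

**Theorem 1.** *Assume one of the following:*

- **(F)** $b\in\mathbf F_\beta$ *with* $\beta<\beta_1$;
- **(D)** $b\in\mathbf D_\beta$ *with* $\beta<\beta_3$.

*Let $(b_n)$ be any admissible approximation of $b$.*

*(i) Along a subsequence, $U_n(t,s)f\to U(t,s)f$ in $C_\infty$ for every $f\in C_\infty$, locally uniformly in $s\le t$. Every such limit satisfies (E1)–(E4).*

*(ii) The operators $U(t,s)$ are given by probability kernels and are strong Feller. More precisely, there is $\alpha=\alpha(d,\beta)>0$ such that, for $s<t$ in any bounded interval and all bounded Borel $f$,*
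$$|U(t,s)f(x)-U(t,s)f(y)|\le C\Big(\frac{|x-y|}{\sqrt{t-s}}\Big)^\alpha\|f\|_\infty .$$

*(iii) There is $\varepsilon_d>0$, depending only on $d$, such that for $\beta<4+\varepsilon_d$ the whole sequence converges and $U$ does not depend on the approximation.*

*(iv) If $\beta\le4$, then $U(\cdot,s)f$ is the only bounded continuous weak solution of (1) with $u(s)=f\in C_\infty$.*

**Theorem 2.** *Let $b\in\mathbf F_\beta$ with $\beta<\beta_1$, or $b\in\mathbf D_\beta$ with $\beta<\beta_2$. Then (2) has a weak solution for every $(s,x)$. These solutions can be chosen to form a strong Markov family that is Feller and strong Feller.*

**Theorem 3.** *For every $d\ge3$ both thresholds for $\mathbf D_\beta$ are exact, and the conclusions fail at the endpoints.*

*(a) There is a time-independent $b\in\mathbf D_{\beta_3}$ with an admissible approximation for which no subsequence converges as in Theorem 1(i).*

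*(b) For $b(x)=(d-1)x|x|^{-2}\in\mathbf D_{\beta_2}$, equation (2) has no weak solution starting at $0$.*

For the full class $\mathbf F_\beta$ we do not find the exact thresholds. They lie in $[\beta_1,\beta_3]$, so they equal $4+8/d+O(d^{-2})$. We do not prove uniqueness of the limit when $\beta\ge4+\varepsilon_d$. Theorem 3(a) concerns the construction by approximation, which is the one used in [5, 10, 12]. It does not exclude families satisfying (E1)–(E4) obtained in other ways.

### Method

The bound $\beta<4$ in earlier work comes from $L^p$ estimates for (1) with $p>1$. We instead estimate the transition density in $L^p$ with $p<1$. This estimate is coercive whenever $p\sqrt\beta<2$. Together with conservation of mass, it puts the density in $L^{p+2/d}_{\rm loc}$, and this exponent can exceed $1$ even when $\beta>4$.

Several ingredients have classical sources. Small powers and logarithms of positive solutions go back to Moser [13]. Deriving growth lemmas from higher integrability of adjoint solutions is an idea of Fabes–Stroock [4]. The Sobolev inequality on a well-chosen sphere is used for other equations in [1, 2], and counterexamples concentrated along a line appear for divergence-free drifts in [1]. The exponential test function in the proof of (iv) comes from [7, 10].

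## 2. Conventions

**Time reversal.** For $b\in C_b^\infty$, let $X$ solve (2) and put $P_{s,t}f(x)=\mathbb E_{s,x}f(X_t)$. Then $u=P_{\cdot,t}f$ solves
$$\partial_su+\Delta u-b\cdot\nabla u=0.\tag{4}$$
The operator $U(t,s)$ for the drift $b(t,x)$ equals $P_{-t,-s}$ for the drift $b(-t,x)$. Our hypotheses are invariant under this reversal, so we prove Theorem 1 for $P$.

**Localization in time.** All assertions are local in time. Multiplying the drifts by a cutoff in $t$, and using a diagonal argument, we may assume that
$$\omega(h):=\sup_n\sup_{s\in\mathbb R}\int_s^{s+h}g_n$$
is finite and tends to $0$ as $h\downarrow0$.

**Scaling.** The drift $Rb(s+R^2t,x_0+Rx)$ lies in the same class as $b$, with the same $\beta$ and with $g$ replaced by $R^2g(s+R^2t)$.

In Sections 3 and 4, $b$ denotes one of the smooth drifts $b_n$. No constant depends on its smoothness or its supremum norm. The density $\rho(t,\cdot)$ of $X_t$ is smooth for $t>s$ and satisfies
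$$\partial_t\rho=\operatorname{div}j,\qquad j=\nabla\rho+b\rho.\tag{5}$$
Inside a ball, the same holds for the density of the process killed on leaving that ball.

## 3. Estimates for the density

**Lemma 1.** *Let $0<p<1$, $p\sqrt\beta<2$ and $\eta\in C_c^\infty(\mathbb R^d)$. Let $\sigma>0$ be a smooth function and $a$ a continuous vector field near $\operatorname{supp}\eta$. Put $\phi=\eta\sigma^{p/2}$, and suppose that $\|a\phi\|_2^2\le\beta\|\nabla\phi\|_2^2+E$ with $E\ge0$. Then*
$$-\int\nabla(\eta^2\sigma^{p-1})\cdot(\nabla\sigma+a\sigma)\ \ge\ c\|\nabla\phi\|_2^2-C\Big(E+\int\sigma^p|\nabla\eta|^2\Big),\tag{6}$$
*where $c,C>0$ depend only on $p$ and $\beta$.*

*Proof.* Put $\xi=\sigma^{p/2}\nabla\eta$. Since $\phi\nabla\log\sigma=\frac2p(\nabla\phi-\xi)$, the left side equals
$$\frac{4(1-p)}{p^2}\int\Big(\nabla\phi-\frac{\xi}{1-p}\Big)\cdot\Big(\nabla\phi+\frac p2a\phi-\xi\Big).$$
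Use $\|a\phi\|_2\le\sqrt\beta\|\nabla\phi\|_2+\sqrt E$. The integral is at least
$$\Big(1-\frac{p\sqrt\beta}2\Big)\|\nabla\phi\|_2^2-C\|\nabla\phi\|_2\big(\sqrt E+\|\xi\|_2\big)-C\sqrt E\,\|\xi\|_2 .$$
Young's inequality gives (6). ∎

**Lemma 2.** *Let $b\in\mathbf F_\beta$ and $\frac{d-2}d<p<\min\{1,2/\sqrt\beta\}$. Put $r=p+\frac2d>1$. Let $\rho$ be the density of the process started at time $s$ from any point, and let $\sigma=1+\rho$. Let $Q=(s,t)\times B$, where $B$ is a ball. If $h$ satisfies (3) with some data $(\beta',g')$, then*
$$\iint_Q\Big(\sigma^r+\sigma^{p-2}\big(|\nabla\rho|^2+|j|^2\big)+\sigma^p|h|^2\Big)\le C.\tag{7}$$
*The constant depends only on $d,p,\beta,\beta'$, the radius of $B$, and upper bounds for $t-s$, $\int_s^tg$ and $\int_s^tg'$.*

*Proof.* Take $\eta\in C_c^\infty(2B)$ with $0\le\eta\le1$ and $\eta=1$ on $B$. Put $\phi=\eta\sigma^{p/2}$. At every time,
$$\int_{2B}\sigma^p\le\int_{2B}\sigma\le1+|2B|.\tag{8}$$
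We have $j=\nabla\sigma+a\sigma$ with $a=b\rho/\sigma$, and $|a|\le|b|$. By (5) and Lemma 1 with $E=g\|\phi\|_2^2$,
$$\frac1p\frac d{dt}\int\eta^2\sigma^p\ge c\|\nabla\phi\|_2^2-C(1+g).$$
Integrating and using (8), we get $\int_s^t\|\nabla\phi\|_2^2\le C$. This bounds the term with $\nabla\rho$. Applying (3) to $\phi$, for $b$ and for $h$, bounds the terms with $j$ and $h$. Finally, by the Hölder and Sobolev inequalities and (8),
$$\int\eta^2\sigma^{p+2/d}\le\|\phi\|_{2d/(d-2)}^2\Big(\int_{2B}\sigma\Big)^{2/d}\le C\|\nabla\phi\|_2^2 .\qquad∎$$

In the class $\mathbf D_\beta$ we can integrate in time first.

**Lemma 3.** *Let $b\in\mathbf D_\beta$, $0<p<1$ and $p\sqrt\beta<2$. Let $B'\Subset B$ be balls. Let $\rho\ge0$ be a smooth solution of (5) on $[t_0,t_1]\times B$ with $\int_B\rho(t)\le1$. Put $G=\int_{t_0}^{t_1}\rho\,dt$ and $J=\int_{t_0}^{t_1}j\,dt$. Suppose that $\mu>0$ satisfies*
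$$\mu\ge\int_BG+\int_B\rho(t_1)+\int_{t_0}^{t_1}k .$$
*Then $\sigma=1+G/\mu$ satisfies*
$$\|\sigma^{p/2}\|_{H^1(B')}^2+\mu^{-2}\int_{B'}\sigma^{p-2}|J|^2\le C,$$
*where $C$ depends only on $d,p,\beta,B,B'$ and an upper bound for $c_V$.*

*Proof.* Put $a=(\mu\sigma)^{-1}\int b\rho\,dt$ and $K=\int k\rho\,dt$. Then $J/\mu=\nabla\sigma+a\sigma$. By Cauchy–Schwarz and $G\le\mu\sigma$,
$$|a|^2\le\frac{G(VG+K)}{(\mu\sigma)^2}\le V+\frac K{\mu\sigma}.$$
Take $\eta\in C_c^\infty(B)$ with $0\le\eta\le1$ and $\eta=1$ on $B'$, and put $\phi=\eta\sigma^{p/2}$. We have $\int_B\sigma\le|B|+1$, $\int_BK\le\mu$ and $\sigma^{p-1}\le1$. Therefore
$$\|a\phi\|_2^2\le\beta\|\nabla\phi\|_2^2+c_V(|B|+1)+1.$$
Since $\operatorname{div}J=\rho(t_1)-\rho(t_0)$, the left side of (6) equals
$$\mu^{-1}\int\eta^2\sigma^{p-1}\big(\rho(t_1)-\rho(t_0)\big)\le1 .$$
Lemma 1 now bounds $\|\nabla\phi\|_2$, and hence $\|a\phi\|_2$. These two bounds give the assertion. ∎

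## 4. Exit times and Hölder continuity

Assume (F) or (D). Fix $p<\min\{1,2/\sqrt\beta\}$ with
$$p>\frac{d-1}d\quad\text{in case (F)},\qquad p>\max\Big\{\frac{d-2}d,\frac{d-3}{d-2}\Big\}\quad\text{in case (D)}.\tag{9}$$
This is possible because the two lower bounds are $2/\sqrt{\beta_1}$ and $2/\sqrt{\beta_3}$. Lemma 2 applies in both cases.

**Lemma 4.** *There are $\varepsilon_0,c_0\in(0,1)$, depending only on $d$ and $\beta$, with the following property. Let $s+\tau$ be the first exit time from $B_1(x)$ of the process started at $(s,x)$. If $\int_s^{s+1}g\le\varepsilon_0$, then $\mathbb E(\tau\wedge1)\ge c_0$.*

*Proof.* We may take $(s,x)=(0,0)$ and assume $\int_0^1g\le1$.

*Case (F).* Condition (9) says that $2-p<r$. For $0<\theta\le1$, Lemma 2 and Hölder's inequality give
$$\mathbb E\int_0^{\theta\wedge\tau}|b(t,X_t)|\,dt\le\Big(\int_0^1\!\!\int_{B_1}|b|^2\sigma^p\Big)^{1/2}\Big(\int_0^\theta\!\!\int_{B_1}\sigma^{2-p}\Big)^{1/2}\le C\theta^\gamma$$
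for some $\gamma>0$. Hence
$$\mathbb P(\tau\le\theta)\le\mathbb E|X_{\theta\wedge\tau}|\le C\theta^\gamma+\sqrt{2d\theta}.$$
This is at most $1/2$ for a small $\theta=\theta(d,\beta)$. Take $c_0=\theta/2$.

*Case (D).* Let $\rho$ be the density of the process killed on leaving $B_1$, and let $m=\mathbb E(\tau\wedge1)$. Then $\int_0^1\int\rho=m$ and $\int\rho(1)\le m$. Apply Lemma 3 on $[t_0,1]$, where $t_0>0$, with
$$B=B_1,\qquad B'=B_{1/2},\qquad \mu=2m+\int_0^1k .$$
Note that $c_V\le1$. Put $v=\sigma^{p/2}$. By Fubini's theorem, there is $R\in(\frac14,\frac12)$ with
$$\int_{\partial B_R}\big(v^2+|\nabla v|^2+\mu^{-2}\sigma^{p-2}|J|^2\big)\le C.$$
The sphere has dimension $d-1$ and $p>\frac{d-3}{d-2}$, so $H^1(\partial B_R)$ embeds in $L^{2(2-p)/p}(\partial B_R)$. Thus $\int_{\partial B_R}\sigma^{2-p}\le C$, and Cauchy–Schwarz gives $\int_{\partial B_R}|J|\le C\mu$. By the divergence theorem,
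$$\int_{B_{1/4}}\rho(t_0)\le\int_{B_R}\rho(1)+\int_{\partial B_R}|J|\le C\mu .$$
The left side tends to $1$ as $t_0\downarrow0$. So $1\le C(2m+\varepsilon_0)$, and it suffices to take $\varepsilon_0\le1/(2C)$. ∎

Fix $R_0\in(0,1]$ with $\omega(3R_0^2)\le\varepsilon_0$. We claim that, for $0<h\le R_0^2$,
$$\mathbb P_{s,x}\Big(\sup_{s\le t\le s+h}|X_t-x|\ge L\Big)\le Ce^{-cL/\sqrt h}.\tag{10}$$
Let $T_0=s$, and let $T_{i+1}$ be the first time after $T_i$ at which $X$ is at distance $\sqrt h$ from $X_{T_i}$. Lemma 4, scaling and the inequality $1-e^{-y}\ge\frac12(y\wedge1)$ give
$$\mathbb E\big(e^{-(T_{i+1}-T_i)/h}\mid\mathcal F_{T_i}\big)\le1-c_0/2 .$$
The event in (10) implies $T_N\le s+h$ for $N=\lfloor L/\sqrt h\rfloor$. Its probability is therefore at most $e(1-c_0/2)^N$, which proves (10). By subdividing the time interval, (10) extends to any bounded range of $h$, with other constants.

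**Lemma 5.** *There is $\kappa=\kappa(d,\beta)\in(0,1)$ with the following property. If $\int_0^3g\le\varepsilon_0$ and $u$ is a smooth solution of (4) on $[0,3]\times\overline B_3$, then*
$$\operatorname{osc}_{[0,1]\times B_1}u\le(1-\kappa)\operatorname{osc}_{[0,3]\times B_3}u .$$

*Proof.* Normalize $u$ to have infimum $0$ and supremum $1$. Let $\eta\in C_c^\infty(B_3)$ be radial and nonincreasing, equal to a positive constant on $B_2$, with $\int\eta^2=1$. For $\Lambda\ge1$ put
$$\delta=e^{-\Lambda},\qquad w=\log(u+\delta),\qquad \bar w(t)=\int\eta^2w(t).$$
Then $\partial_tw+\Delta w+|\nabla w|^2=b\cdot\nabla w$, so
$$\bar w'+\frac12\int\eta^2|\nabla w|^2\le\frac12\int|2\nabla\eta+b\eta|^2\le C(1+g).\tag{11}$$
Since $-\Lambda\le w\le\log2$, it follows that $\int_2^3\int\eta^2|\nabla w|^2\le C\Lambda$. The same holds with $1-u$ in place of $u$. Choose $t_*\in[2,3]$ at which $\int\eta^2|\nabla w|^2\le C\Lambda$ for both functions.

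Replacing $u$ by $1-u$ if necessary, assume that $u(t_*)\ge\frac12$ on a set of $\eta^2dx$-measure at least $\frac12$. The weighted Poincaré inequality
$$\int\eta^2|w-\bar w|^2\le C\int\eta^2|\nabla w|^2$$
holds for continuous compactly supported weights with convex superlevel sets [13]. It gives $\bar w(t_*)\ge-C\sqrt\Lambda$. By (11), $\bar w(t)\ge-C\sqrt\Lambda$ for all $t\in[0,2]$.

The function $\log2-w$ is nonnegative, and it is at least $\Lambda$ where $u\le\delta$. By Chebyshev's inequality, the set $A=\{u\le\delta\}\cap([0,2]\times B_2)$ has measure $|A|\le C\Lambda^{-1/2}$.

Start the process at $(s,x)\in[0,1]\times B_1$, and let $\tau$ be as in Lemma 4. By Itô's formula,
$$u(s,x)\ge\mathbb E\big[u(s+\theta,X_{s+\theta});\ \tau>\theta\big],\qquad 0\le\theta\le1 .$$
Integrate in $\theta$ and apply Lemmas 4 and 2:
$$u(s,x)\ge\delta\Big(c_0-\int_s^{s+1}\!\!\int\mathbf 1_A\,\rho\Big)\ge\delta\big(c_0-C|A|^{1-1/r}\big).$$
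For a large $\Lambda=\Lambda(d,\beta)$, this is at least $\kappa:=\delta c_0/2$. ∎

Write $Q_R=[s,s+R^2]\times\overline B_R(x)$. Scaling and iterating Lemma 5 gives $\alpha=\alpha(d,\beta)\in(0,1)$ such that every smooth solution of (4) in $Q_R$ satisfies
$$\operatorname{osc}_{Q_\ell}u\le C(\ell/R)^\alpha\operatorname{osc}_{Q_R}u,\qquad 0<\ell\le R\le R_0.\tag{12}$$

Now let $f\in C_c^\infty$ and $u=P_{\cdot,t}f$. By (10) and boundedness,
$$\|P_{s,t}f-f\|_\infty\le C_f\sqrt{t-s}.\tag{13}$$
We deduce that
$$|u(s,x)-u(s',x')|\le C_f\big(|x-x'|+|s-s'|^{1/2}\big)^\alpha,\qquad s\le s'\le t.\tag{14}$$
Indeed, put $\ell=|x-x'|+|s-s'|^{1/2}$ and $R=\min\{R_0,\sqrt{t-s}\}$. By (13) and boundedness, $\operatorname{osc}_{Q_R}u\le C_fR$. If $\ell\le R$, then (14) follows from (12). If $\ell>R$, then (13) and boundedness show that the left side of (14) is at most $C_f\min\{\ell,1\}$.

## 5. Proof of Theorem 1

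From now on $b$ is the singular drift, and $P^n$ is the propagator of $b_n$.

### Parts (i) and (ii)

Let $f\in C_c^\infty$. For $s\le t\le t'$, (13) gives
$$\|P^n_{s,t'}f-P^n_{s,t}f\|_\infty\le\|P^n_{t,t'}f-f\|_\infty\le C_f\sqrt{t'-t}.$$
Together with (14), this shows that the functions $(s,t,x)\mapsto P^n_{s,t}f(x)$ are uniformly equicontinuous. By (10), they tend to $0$ as $|x|\to\infty$, uniformly in $n$ and locally uniformly in $(s,t)$.

Apply the Arzelà–Ascoli theorem to a countable set of such $f$ that is dense in $C_\infty$. Since the $P^n_{s,t}$ are contractions, we obtain a subsequence that converges for every $f\in C_\infty$. Properties (E1)–(E3) pass to the limit.

For (E4), let $u_n=P^n_{\cdot,t}f$. Then
$$(\partial_s+\Delta)u_n^2\ge|\nabla u_n|^2-|b_n|^2u_n^2 .$$
Integrating against a spatial cutoff gives
$$\int_s^t\!\!\int_B|\nabla u_n|^2\le C\|f\|_\infty^2\tag{15}$$
for every ball $B$, uniformly in $n$. Thus $\nabla u_n\to\nabla u$ weakly in $L^2_{\rm loc}$ along the subsequence. Since $b_n\to b$ strongly in $L^2_{\rm loc}$, the limit solves (4). This argument for (E4) works for any $\beta<\infty$.

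By (10), the limiting kernels have mass one. For $f\in C_\infty$, the estimate in (ii) follows from (12) with $R=\min\{R_0,\sqrt{t-s}\}$. It bounds the total variation distance between the kernels at $x$ and $y$, so it holds for all bounded Borel $f$.

### Part (iii)

Let $\beta_0=(4+\beta_1)/2$, and let $\alpha=\alpha(d,\beta_0)$ be the exponent from case (F). Define
$$4+\varepsilon_d=\min\{\beta_0,\ 4(1-\alpha/d)^{-2}\}.$$
Let $\beta<4+\varepsilon_d$. Then (14) holds with this $\alpha$, and we can choose $p$ with
$$1-\alpha/d<p<\min\{1,2/\sqrt\beta\}.$$

Fix $f\in C_c^\infty$, $s<t$ and $x$. We show that $P^n_{s,t}f(x)$ is a Cauchy sequence. By (i), this gives convergence of the whole sequence. Interlacing two approximations then shows that they have the same limit.

Let $u=P^m_{\cdot,t}f$. Let $\rho$ and $j$ be the density and flux for the drift $b_n$, started at $(s,x)$. Put $Q=(s,t)\times B_R(x)$. Apply Itô's formula to $u$, stopped on leaving $B_R(x)$, and use (10):
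$$|P^n_{s,t}f(x)-P^m_{s,t}f(x)|\le Ce^{-cR}+\iint_Q\rho\,|b_n-b_m|\,|\nabla u|.\tag{16}$$
Fix $R$. Constants below may depend on $R$, but not on $n$, $m$ or $\lambda$.

**Claim.** *For every $\lambda\ge1$,*
$$\iint_{Q\cap\{\rho>2\lambda\}}|\nabla u|^2\le C\lambda^{-p-2\alpha/d}.\tag{17}$$

*Proof.* Extend $u$ by $f$ for times after $t$. Let $u_\ell$ be its mollification at scale $\ell=\lambda^{-1/d}$ in space and $\ell^2$ in time. Put $z=\ell^{-\alpha}(u-u_\ell)$. By (14),
$$|z|\le C,\qquad |\nabla u_\ell|\le C\ell^{\alpha-1},\qquad |\partial_su_\ell|+|\Delta u_\ell|\le C\ell^{\alpha-2}.$$
Before time $t$ we therefore have $(\partial_s+\Delta)z=b_m\cdot\nabla z+F$, with $|F|\le C(\ell^{-1}|b_m|+\ell^{-2})$. Hence
$$|\nabla z|^2\le(\partial_s+\Delta)z^2+C(|b_m|^2+\ell^{-2}).\tag{18}$$

Let $Q'=(s,t)\times B_{R+1}(x)$ and
$$M=\mathbf 1_{\{\rho\ge\lambda\}}+\lambda^{-1}(|\nabla\rho|+|j|)\,\mathbf 1_{\{\lambda\le\rho\le2\lambda\}}.$$
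Since $\ell^{-2}\lambda^{-r}=\lambda^{-p}$, Lemma 2 gives
$$\iint_{Q'}M^2+\iint_{Q'\cap\{\rho\ge\lambda\}}(|b_m|^2+\ell^{-2})\le C\lambda^{-p}.\tag{19}$$

Take $\eta\in C_c^\infty(B_{R+1}(x))$ with $0\le\eta\le1$ and $\eta=1$ on $B_R(x)$. Take a smooth $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put
$$\psi=\eta\,\chi(\rho/\lambda),\qquad \Theta=2\eta^2(\chi\chi')(\rho/\lambda).$$
By (5), the time derivative of $\psi^2$ is $\lambda^{-1}\Theta\operatorname{div}j$. Also $|\Theta|\le C\psi$ and $|\nabla\psi|+|\nabla\Theta|\le CM$, and $\Theta$ is supported in $\{\lambda\le\rho\le2\lambda\}$.

Multiply (18) by $\psi^2$ and integrate by parts over $(s',t)\times\mathbb R^d$, where $s'>s$. The boundary term at $s'$ is nonpositive. The boundary term at $t$ is at most $C|\{\rho(t)\ge\lambda\}|\le C/\lambda$. Using (19), we get
$$\begin{aligned}\iint\psi^2|\nabla z|^2&\le C\lambda^{-p}+\lambda^{-1}\iint\nabla(z^2\Theta)\cdot j-\iint\nabla z^2\cdot\nabla\psi^2\\&\le C\lambda^{-p}+C\iint\psi|\nabla z|M+C\iint_{Q'}M^2 .\end{aligned}$$
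By Young's inequality and (19), $\iint\psi^2|\nabla z|^2\le C\lambda^{-p}$, uniformly in $s'$. Finally, $|\nabla u|^2\le C\ell^{2\alpha}(|\nabla z|^2+\ell^{-2})$, and $\psi=1$ on $Q\cap\{\rho>2\lambda\}$. Together with (19), this proves (17). ∎

By Lemma 2, $\iint_{Q\cap\{\rho>\lambda\}}|b_n-b_m|^2\le C\lambda^{-p}$. Hence, by (17), the set $\{2\lambda<\rho\le4\lambda\}$ contributes at most $C\lambda^{1-p-\alpha/d}$ to the integral in (16). This exponent is negative. Summing over dyadic levels, and using (15) on $\{\rho\le2\lambda\}$, we obtain
$$\iint_Q\rho\,|b_n-b_m|\,|\nabla u|\le C\lambda\|b_n-b_m\|_{L^2(Q)}+C\lambda^{1-p-\alpha/d}.$$
Insert this in (16). Let $n,m\to\infty$, then $\lambda\to\infty$, then $R\to\infty$. This proves (iii).

### Part (iv)

Let $u$ be a bounded continuous weak solution of (4) on $[s,t]\times\mathbb R^d$ with $u(t)=0$. We must show that $u=0$. For $N\in\mathbb R$ put $v=e^{Nu/2}$. In the sense of distributions,
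$$(\partial_s+\Delta)v^2=4|\nabla v|^2+2v\,b\cdot\nabla v .$$
This chain rule follows by mollifying $u$: the mollifications converge locally uniformly, their gradients converge in $L^2_{\rm loc}$, and the mollifications of $b\cdot\nabla u$ converge in $L^1_{\rm loc}$.

For a compactly supported Lipschitz function $\eta$, Young's inequality and (3) with $\beta=4$ give
$$\frac d{ds}\int\eta^2v^2\ge2\|\nabla(\eta v)\|_2^2-2\|v\nabla\eta\|_2^2-\frac12\|b\eta v\|_2^2\ge-2\|v\nabla\eta\|_2^2-\frac g2\|\eta v\|_2^2 .$$
Take $\eta=(e^{-|x|}-\delta)_+$, integrate in time, and let $\delta\downarrow0$. Gronwall's inequality yields
$$\int e^{-2|x|}e^{Nu(\theta,x)}dx\le C,\qquad s\le\theta\le t,$$
with $C$ independent of $N$. Letting $N\to\pm\infty$ gives $u=0$. ∎

## 6. Proof of Theorem 2

Take a subsequence along which $P^n\to P$ as in Theorem 1. By (10) and the Markov property, $\mathbb E^n|X_{t+h}-X_t|^4\le Ch^2$ for $h\le1$. So the laws $\mathbb P^n_{s,x}$ on continuous paths are tight. Their finite-dimensional distributions converge because $P^n\to P$. Thus $\mathbb P^n_{s,x}$ converges weakly to a law $\mathbb P_{s,x}$. These laws form a Markov family with Feller propagator $P$, hence a strong Markov family.

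Fix $(s,x)$ and $Q=(s,t)\times B$, and let $\rho_n$ be the density for $b_n$. We first show that there is $q\in(1,2)$ with
$$\iint_Q|h|^q\rho_n\le C\qquad\text{for all }n\text{ and all }h\in\{b,b_1,b_2,\dots\}.\tag{20}$$
We use Hölder's inequality in the form
$$\int|h|^q\sigma\le\Big(\int|h|^2\sigma^p\Big)^{q/2}\Big(\int\sigma^{(2-pq)/(2-q)}\Big)^{1-q/2}.\tag{21}$$
The exponent $(2-pq)/(2-q)$ tends to $2-p$ as $q\downarrow1$.

*The case $b\in\mathbf F_\beta$, $\beta<\beta_1$.* Here $2-p<r$ by (9). So (20) follows from (21) on $Q$ and Lemma 2.

*The case $b\in\mathbf D_\beta$, $\beta<\beta_2$.* Choose $\frac{d-2}{d-1}<p<\min\{1,2/\sqrt\beta\}$, so that $2-p<\frac{pd}{d-2}$. Apply Lemma 3 to $\rho_n$ on $[t_0,t]$, with $t_0>s$, the balls $2B\Subset3B$, and $\mu=1+(t-s)+\omega(t-s)$. It bounds $\sigma^{p/2}$ in $H^1(2B)$, uniformly in $n$ and $t_0$.

Write $|h|^2\le V_h+k_h$ as in the definition of $\mathbf D_\beta$. The form-bound of $V_h$ and the Sobolev inequality give
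$$\int_BV_h\sigma^p+\int_B\sigma^{pd/(d-2)}\le C .$$
By (21), applied on $B$ to $V_h^{1/2}$, we get $\int_BV_h^{q/2}G\le C$ for $q$ close to $1$. Since $|h|^q\le V_h^{q/2}+1+k_h$, letting $t_0\downarrow s$ proves (20).

Now let $r'=r/(r-1)$. Lemma 2 and (20) give, for every $\lambda>0$,
$$\iint_Q|b-b_m|\rho_n\le C\big\||b-b_m|\wedge\lambda\big\|_{L^{r'}(Q)}+C\lambda^{1-q}.$$
Consequently
$$\delta_m:=\sup_n\iint_Q|b-b_m|\rho_n\longrightarrow0 .$$

The expected occupation measure of $\mathbb P_{s,x}$ has a density $\rho$ on $Q$, namely the weak limit of $\rho_n$ in $L^r(Q)$. By truncation, $\iint_Q|b-b_m|\rho\le\delta_m$. In particular $\iint_Q|b|\rho<\infty$. Since $B$ is arbitrary and paths are continuous, $\int_s^t|b(\theta,X_\theta)|\,d\theta<\infty$ a.s.

We finish with the usual passage to the limit, as in [9]. For $\varphi\in C_c^\infty(B)$, the process
$$\varphi(X_t)-\int_s^t(\Delta\varphi-b_n\cdot\nabla\varphi)(\theta,X_\theta)\,d\theta$$
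is a $\mathbb P^n_{s,x}$-martingale. Test its increments against a bounded continuous functional of the past. Replacing $b_n$ by $b_m$ causes an error of at most $C(\delta_n+\delta_m)$. With $m$ fixed, we may let $n\to\infty$ by weak convergence. Replacing $b_m$ by $b$ then causes an error of at most $C\delta_m$.

Letting $m\to\infty$ shows that $\mathbb P_{s,x}$ solves the martingale problem for $\Delta-b\cdot\nabla$. By localization and Lévy's theorem, $2^{-1/2}\big(X_t-x+\int_s^tb(\theta,X_\theta)\,d\theta\big)$ is a Brownian motion. ∎

## 7. Proof of Theorem 3

We use a classical fact about one-dimensional Brownian motion $\mathsf B$ started at $0$. Its local time at any $t>0$ is a.s. continuous in space and positive at $0$ [14, Ch. VI]. By the occupation formula, for Borel $H\ge0$,
$$\int_0^\delta H=\infty\ \text{ for all }\delta>0\quad\Longrightarrow\quad\int_0^tH\big(\sqrt2\,|\mathsf B_\theta|\big)\,d\theta=\infty\ \text{ a.s.}\tag{22}$$
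Also, the equation
$$d\xi=2\,dt+2\sqrt{2\xi}\,d\mathsf B,\qquad\xi_0=0,\tag{23}$$
has a unique strong solution, and this solution has the law of $2\mathsf B^2$ [14, Ch. XI].

### Part (b)

Hardy's inequality gives $b\in\mathbf D_{\beta_2}$. Suppose that $X$ is a weak solution starting at $0$. Its first coordinate has quadratic variation $2t$, so by the occupation formula $X$ spends zero time at the origin. By Itô's formula, $|X|^2$ solves (23) for some Brownian motion. Then (22) gives $\int_0^t|X_\theta|^{-1}d\theta=\infty$ a.s. This contradicts the definition of a weak solution.

### Part (a) for $d\ge4$

The drift will attract the process to a line and push it along that line.

Write $x=(y,z)\in\mathbb R^{d-1}\times\mathbb R$. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,\frac18]$ and to $0$ on $[\frac14,\infty)$. Put
$$H(a)=\frac{\chi(a)}{a\log(1/a)},\qquad b(y,z)=\Big((d-2)\frac y{|y|^2},\ -H(|y|)\Big),$$
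with $H=0$ on $[\frac14,\infty)$.

*The form-bound.* Let $L$ be smooth and positive on $(0,\infty)$, equal to $\sqrt{\log(1/a)}$ for $a\le\frac14$, and constant for $a\ge1$. Put $\Psi=|y|^{-(d-3)/2}L(|y|)$. With $a=|y|>0$,
$$-\frac{\Delta\Psi}\Psi=\frac{(d-3)^2}{4a^2}-\frac{L''+L'/a}L\ \ge\ \frac{(d-3)^2}{4a^2}+\frac{H(a)^2}4-C\ \ge\ \frac{|b|^2}{\beta_3}-C .$$
For $\varphi\in C_c^\infty(\{y\ne0\})$, integration by parts gives
$$\int|\nabla\varphi|^2+\int\frac{\Delta\Psi}\Psi\varphi^2=\int\Psi^2|\nabla(\varphi/\Psi)|^2\ge0 .$$
Such $\varphi$ are dense in $H^1(\mathbb R^d)$. Hence $b\in\mathbf D_{\beta_3}$.

*The approximation.* For $\varepsilon=1/n$ put
$$b_\varepsilon=\Big(\frac{(d-2)y}{|y|^2+\varepsilon^2},\ -H\big(\sqrt{|y|^2+\varepsilon^2}\big)\Big).$$
Since $H$ is nonincreasing, $|b_\varepsilon|\le|b|$. So this approximation is admissible.

*Escape to infinity.* Let $(Y,Z)$ be the diffusion for $b_\varepsilon$ started at the origin, and put $S=|Y|^2$. For a Brownian motion $\mathsf B$,
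$$dS=\Big(2+\frac{2(d-2)\varepsilon^2}{S+\varepsilon^2}\Big)dt+2\sqrt{2S}\,d\mathsf B .$$
Let $\xi$ solve (23) with the same $\mathsf B$. The two equations have the same $\frac12$-Hölder diffusion coefficient and ordered Lipschitz drifts. The comparison theorem [14, Ch. IX, §3] gives $S\ge\xi$.

The process $Y$ is itself a diffusion in $\mathbb R^{d-1}$, and its drift has form-bound $\beta_3$ by Hardy's inequality. Lemma 2 applies in dimension $d-1\ge3$, with $\frac{d-3}{d-1}<p<\frac{d-3}{d-2}$. So the densities of $Y$ are bounded in $L^r((0,1)\times B_1)$ for some $r>1$, uniformly in $\varepsilon$. By Hölder's inequality,
$$\sup_{t\le1}\mathbb E|S_t-\xi_t|=2(d-2)\,\mathbb E\int_0^1\frac{\varepsilon^2}{|Y_\theta|^2+\varepsilon^2}\,d\theta\longrightarrow0 .$$

For each $N$, the function $a\mapsto H(\sqrt a)\wedge N$ is Lipschitz on $[0,\infty)$. Hence, for $0<t\le1$,
$$\int_0^tH\big(\sqrt{S_\theta+\varepsilon^2}\big)\,d\theta\ \ge\ \int_0^t\big(H(\sqrt{\xi_\theta})\wedge N\big)\,d\theta-e_{\varepsilon,N},$$
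where $e_{\varepsilon,N}\to0$ in $L^1$ as $\varepsilon\to0$. The law of $\xi$ does not depend on $\varepsilon$, and $H$ is not integrable at $0$. By (22), the left side tends to $+\infty$ in probability.

The left side differs from $Z_t$ by a Gaussian variable of variance $2t$. So $Z_t\to+\infty$ in probability, and
$$U_\varepsilon(t,0)f(0)\to0\qquad\text{for all }f\in C_\infty,\ 0<t\le1 .$$
But $t\mapsto U_\varepsilon(t,0)f(0)$ is continuous and equals $f(0)$ at $t=0$. If $f(0)\ne0$, no subsequence converges uniformly on $[0,1]$.

### Part (a) for $d=3$

Here the drift will have a dense set of traps in a ball.

Let $x_1,x_2,\dots$ be distinct points forming a dense subset of $B_1$. Put
$$m_i=2^{-i},\qquad h_{i,\varepsilon}=(|x-x_i|^2+\varepsilon^2)^{-1/2},\qquad\Psi_\varepsilon=1+\sum_im_ih_{i,\varepsilon},\qquad b_\varepsilon=-3\nabla\log\Psi_\varepsilon .$$

*The form-bound.* For $\varepsilon>0$, the function $\Psi_\varepsilon$ is smooth and superharmonic. Testing $-\Delta\Psi_\varepsilon\ge0$ with $\varphi^2/\Psi_\varepsilon$ gives
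$$\int\varphi^2|\nabla\log\Psi_\varepsilon|^2\le4\int|\nabla\varphi|^2 .$$
So $b_\varepsilon\in\mathbf D_{36}$ with $g=0$. Moreover,
$$\frac13|b_\varepsilon|\le\sum_i\frac{m_ih_{i,\varepsilon}^2}{1+m_ih_{i,\varepsilon}}\le\sum_im_i^{1/4}|x-x_i|^{-5/4}\in L^2_{\rm loc}.$$
By dominated convergence, $b_\varepsilon\to b:=-3\nabla\Psi_0/\Psi_0$ in $L^2_{\rm loc}$. Hence $b\in\mathbf D_{36}$, and $(b_{1/n})$ is an admissible approximation of it.

*The invariant measures.* As $\varepsilon\to0$,
$$\nu_\varepsilon:=\frac{\Psi_\varepsilon^3\,dx}{4\pi\log(1/\varepsilon)}\ \longrightarrow\ \nu:=\sum_im_i^3\delta_{x_i}\quad\text{vaguely}.$$
For a finite sum in $\Psi_\varepsilon$, this follows from $\int_{B_\delta(x_i)}h_{i,\varepsilon}^3\sim4\pi\log(1/\varepsilon)$. The general case follows because, by Minkowski's inequality, the terms with $i>N$ have $L^3(B_R)$ norm at most $C_R2^{-N}(\log(1/\varepsilon))^{1/3}$.

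The operator $\Delta-b_\varepsilon\cdot\nabla=\Psi_\varepsilon^{-3}\operatorname{div}(\Psi_\varepsilon^3\nabla)$ is self-adjoint in $L^2(\nu_\varepsilon)$. The spectral theorem and the inequality $(1-e^{-y})^2\le y$ give
$$\int|U_\varepsilon(t,0)f-f|^2\,d\nu_\varepsilon\le t\int|\nabla f|^2\,d\nu_\varepsilon,\qquad f\in C_c^\infty .$$

*The contradiction.* Suppose that a subsequence converges to $U$ as in Theorem 1(i). Then
$$\int|U(t,0)f-f|^2\,d\nu\le t\int|\nabla f|^2\,d\nu,\qquad f\in C_c^\infty.\tag{24}$$
Take $\zeta\in C_c^\infty(B_1)$ equal to $1$ near $0$, and put
$$f_N(x)=f(x)-\sum_{i\le N}\zeta\Big(\frac{x-x_i}{\ell_N}\Big)\big(f(x)-f(x_i)\big).$$
Here $\ell_N\to0$ is chosen so that the summands have disjoint supports. Then $f_N\to f$ uniformly, the gradients $\nabla f_N$ are uniformly bounded, and $\nabla f_N(x_i)=0$ for $i\le N$.

Apply (24) to $f_N$ and let $N\to\infty$. We find that $U(t,0)f=f$ at every $x_i$, and hence on $B_1$. The proof of (E4) in Section 5 applies for any $\beta$, so $\Delta f=b\cdot\nabla f$ a.e. in $B_1$ for every $f\in C_c^\infty$. Taking $f$ linear on $B_1$ gives $b=0$ there. Taking $f=|x|^2$ on $B_1$ then gives $6=0$, a contradiction. ∎
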